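\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent {\bf Proof.}}{\rule{3mm}{3mm}\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}
\title{Highly Connected Graphs with Flows in Dense Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C. Thomassen [J. Combin. Theory Ser. B 102 (2012) 521-529] proved that highly edge-connected graphs have nowhere-zero $3$-flows, and more generally flows with values $\pm1$ modulo any odd $q$, the connectivity depending on $q$. We show that what matters is the density of the permitted values, and not the group or their shape. For every $\delta>0$ there is $k$ such that the following holds for every finite abelian group $\Gamma$ and every $k$-edge-connected graph. If each edge has a list of at least $\delta|\Gamma|$ elements that is not contained in a coset of a proper subgroup, then every boundary is realized by a flow from the lists. We also determine the number of strongly-connected modulo $3$-orientations of a $k$-edge-connected graph on $n$ vertices up to a factor $\exp(n2^{-\Omega(k)})$. The proofs rest on a new local lemma, in which a matroid replaces the dependency graph.
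\\[2mm] \textbf{AMS Subject Classification (2010):} 05C21, 05C40, 05B35, 05D40
\end{abstract}

\section{Introduction}

All graphs are finite and loopless, parallel edges are allowed, and each graph carries a fixed reference orientation. Let $\Gamma$ be a finite abelian group. The {\em boundary} $\partial f$ of a map $f:E(G)\to\Gamma$ assigns to each vertex its outflow minus its inflow. It lies in the set $Z(G,\Gamma)$ of maps $V(G)\to\Gamma$ with sum zero. We call $f$ a {\em flow} if $\partial f=0$. A {\em nowhere-zero $3$-flow} may be regarded as a flow with values in $\{1,-1\}\subseteq\Z_3$.

\begin{conjecture}[Tutte's $3$-Flow Conjecture]\label{tutte}
Every $4$-edge-connected graph has a nowhere-zero $3$-flow.
\end{conjecture}

Jaeger asked whether any fixed edge-connectivity suffices. Thomassen \cite{Thom12} proved that $8$ does, and Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ13} lowered this to $6$. Both papers also treat the values $\pm1$ modulo larger odd numbers.

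For $\beta\in Z(G,\Z_3)$, a {\em $\beta$-orientation} is an orientation with $d^+(v)-d^-(v)\equiv\beta(v)\pmod 3$ at every vertex. Li, Thomassen, Wu and Zhang \cite{LTWZ18} showed that a connected graph has flow index less than $3$ exactly when it has a strongly-connected $0$-orientation. Li, Li and Wang \cite{LLW19} developed a contraction method for the class $\mathcal S_3$ of graphs that have a strongly-connected $\beta$-orientation for every $\beta$. Recently Jafari \cite{Jaf26} proved that every $6$-edge-connected graph is in $\mathcal S_3$.

These results, and the group connectivity of Jaeger, Linial, Payan and Tarsi \cite{JLPT92}, raise a general question: which restrictions on the values of a flow can be overcome by edge-connectivity alone?

\begin{definition}
Let $L$ assign a list $L(e)\subseteq\Gamma$ to each edge of $G$. An {\bf $(L,\beta)$-flow} is a map $f$ with $\partial f=\beta$ and $f(e)\in L(e)$ for all $e$. The graph $G$ is {\bf $L$-connected} if it has an $(L,\beta)$-flow for every $\beta\in Z(G,\Gamma)$.
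\end{definition}

Thomassen \cite{Thom14} studied one list used on all edges, with a connectivity depending on that list. The two results closest to ours are the following.

\begin{theorem}\label{EJLT}{\em (Esperet et al. \cite{EJLT18})}
For every prime $q$ there is $k$, depending on $q$, such that every $k$-edge-connected graph is $L$-connected whenever the lists are $2$-element subsets of $\Z_q$.
\end{theorem}

\begin{theorem}\label{Jaf}{\em (Jafari \cite{Jaf26})}
Let $1\le\ell<q$. If each list consists of $\ell+1$ consecutive elements of $\Z_q$, then every $\lceil 2q/\ell\rceil$-edge-connected graph is $L$-connected.
\end{theorem}

Theorem \ref{EJLT} allows arbitrary lists, but its bound grows with the group. The bound in Theorem \ref{Jaf} depends only on the ratio $\ell/q$, but its lists must be intervals of a cyclic group. Our main result removes both restrictions. Call a set $A\subseteq\Gamma$ {\bf $\delta$-rich} if $|A|\ge\delta|\Gamma|$ and $A$ is not contained in a coset of a proper subgroup.

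\begin{theorem}\label{main}
For every $\delta\in(0,1]$ there is an integer $k(\delta)$ with the following property. For every finite abelian group $\Gamma$, every $k(\delta)$-edge-connected graph is $L$-connected whenever all lists are $\delta$-rich subsets of $\Gamma$. One may take $k(\delta)\le\exp(C\ln^2(2/\delta))$ for an absolute constant $C$.
\end{theorem}

Neither part of the definition of richness can be dropped. If all lists lie in cosets of one proper subgroup, then $\partial f$ is constant modulo that subgroup, however connected the graph is. Two vertices joined by $k$ edges with lists $\{0,1\}\subseteq\Z_q$ are $L$-connected only if $k\ge q-1$. So $k(\delta)$ must grow at least linearly in $1/\delta$. We do not know whether linear growth suffices.

Apart from their constants, Thomassen's theorem and Theorems \ref{EJLT} and \ref{Jaf} are special cases of Theorem \ref{main}. The next statements follow by taking $\delta=1/2$ and $\delta=1/(2r)$.

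\begin{corollary}
(i) There is an absolute constant $k$ such that every $k$-edge-connected graph is $L$-connected whenever each list contains more than half of the group.

(ii) For every $r$ there is $k$ such that, for every prime $q>r+1$, every orientation of a $k$-edge-connected graph has a $\Z_q$-flow whose values are all nonzero $r$th powers.
\end{corollary}

For very dense lists, $3$-edge-connectivity is enough. Jaeger et al.\ \cite{JLPT92} proved this when $|\Gamma|\ge6$ and each list omits one element, and DeVos et al.\ \cite{DLMS20} counted the resulting flows. We may omit a positive proportion of the group.

\begin{theorem}\label{three}
Let $G$ be a $3$-edge-connected graph with $n$ vertices and $m$ edges, and let $0<p\le7^{-7}$. If $|L(e)|\ge(1-p)|\Gamma|$ for all $e$, then for every $\beta\in Z(G,\Gamma)$ the number of $(L,\beta)$-flows is at least $(1-p^{1/4})^m|\Gamma|^{m-n+1}$.
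\end{theorem}

Dvo\v r\'ak, Mohar and \v S\'amal \cite{DMS19} showed that $6$-edge-connected graphs have exponentially many nowhere-zero $\Z_3$-flows. The average number of $\beta$-orientations, taken over all $\beta$, is $2^m/3^{n-1}$. We show that every single $\beta$ has nearly this growth rate, even if strong connectivity is required. This is a counting form of the $\mathcal S_3$-property.

\begin{theorem}\label{count}
Let $k\ge120$, let $G$ be a $k$-edge-connected graph with $n$ vertices and $m$ edges, and let $\beta\in Z(G,\Z_3)$. The number $N$ of strongly-connected $\beta$-orientations of $G$ satisfies
$$\Big|\ln N-\ln\frac{2^m}{3^{n-1}}\Big|\le 2n\exp(-k/200).$$
\end{theorem}

The error term has the right form. For odd $k$, a path with each edge replaced by $k$ parallel edges has only $((2^k-2)/3)^{n-1}$ modulo $3$-orientations. We stress that our results do not settle Conjecture \ref{tutte}, and do not lower the constant $6$ for $3$-flows.

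The proof of Theorem \ref{main} has two parts. A local lemma for matroids (Theorem \ref{LLL}) handles lists of density at least $2/3$. A second argument gives up edges in order to increase the density of the lists, and is repeated until that density is reached.

Several ingredients are borrowed. Finding a contractible subgraph by the pigeonhole principle is the scheme of \cite{EJLT18}. The use of thin subgraphs for flows is an idea of Goddyn \cite{God04}. We obtain them from the theorem of Marcus, Spielman and Srivastava \cite{MSS15}, as Harvey and Olver \cite{HO14} did for trees, after passing to a subgraph with small effective resistances (compare \cite{AALO18}). Lemma \ref{grow} is a standard argument of Kneser--Freiman type. The local lemma follows the inductive pattern of Erd\H os and Lov\'asz \cite{EL75}, and comparison with a signed partition function is familiar from \cite{SS05}. To our knowledge, Theorem \ref{LLL} and the potential used to prove it are new.

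Section 2 contains the tools, and Section 3 the proofs of Theorems \ref{main}, \ref{three} and \ref{count}.

{\bf Notation.} For $X\subseteq V(G)$, let $e_G(X)$ be the number of edges with exactly one end in $X$, and let $G/X$ be obtained by identifying $X$ to one vertex and deleting loops. For a function $c$ on the vertices, $c(X)=\sum_{v\in X}c(v)$. The operator $\partial$ is also applied to real functions, and a function on a subgraph is extended by zero. In a matroid, $r$ is the rank, $\nu(A)=|A|-r(A)$ the nullity, and $\cl$ the closure. We write $A+e$ for $A\cup\{e\}$ when $A$ is a set of elements of a matroid.

\section{Preliminaries}

\subsection{Contractible configurations and enlargement of lists}

\begin{lemma}\label{contract}
Let $H$ be a subgraph of $G$. If $H$ and $G/V(H)$ are $L$-connected, then so is $G$.
\end{lemma}
\begin{proof}
Given $\beta$, sum its values on $V(H)$ and realize the resulting boundary in $G/V(H)$. Give arbitrary list values to the edges of $G[V(H)]$ that are not in $H$. The part of $\beta$ not yet realized is supported on $V(H)$ and has sum zero, so it can be realized in $H$.
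\end{proof}

\begin{lemma}\label{grow}
If $A$ is $\delta$-rich, then at least $\delta|\Gamma|/2$ elements $d\in A-A$ satisfy
$$|A\cup(A+d)|\ge\min\{\tfrac76|A|,\ \tfrac23|\Gamma|\}.$$
\end{lemma}
\begin{proof}
If $|A|\ge\frac23|\Gamma|$, every $d\in A-A$ will do. Otherwise put $\|g\|=|(A+g)\setminus A|$. Then $\|-g\|=\|g\|$ and $\|g+g'\|\le\|g\|+\|g'\|$. Also $\|g\|<|A|$ if and only if $g\in A-A$.

Suppose that $\|d\|\le|A|/3$ for all $d\in A-A$. Then $A-A$ is closed under addition, so it is a subgroup. As $A$ lies in one of its cosets, $A-A=\Gamma$. But the average of $\|g\|$ over $\Gamma$ is $|A|(1-|A|/|\Gamma|)>|A|/3$, a contradiction.

Hence $\|a-a'\|>|A|/3$ for some $a,a'\in A$. Every $x\in A$ has $\|x-a\|>|A|/6$ or $\|x-a'\|>|A|/6$. One of these alternatives holds for at least half of the $x\in A$, and it supplies the required differences.
\end{proof}

The next lemma lets one subgraph pay for larger lists on another. A {\bf dominated pair} in $H$ is a pair $(H_0,H_1)$ of spanning subgraphs that partition $E(H)$ and satisfy $e_{H_1}(X)\ge2e_{H_0}(X)$ for all $X\subseteq V(H)$.

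\begin{lemma}\label{trade}
Let $(H_0,H_1)$ be a dominated pair in $H$ with $H_0$ connected. Suppose that $d\in L(e)-L(e)$ for every $e\in E(H_1)$, and put $L^+(e)=L(e)\cup(L(e)+d)$ for $e\in E(H_0)$. If $H_0$ is $L^+$-connected, then $H$ is $L$-connected.
\end{lemma}
\begin{proof}
Let ${\bf 1}_i$ be the all-one function on $E(H_i)$. Since $H_0$ is connected, it has a set of edges whose odd-degree vertices are exactly those of $H$. Let $J$ be its indicator function. Then
$$c=\tfrac12\,\partial({\bf 1}_1-{\bf 1}_0+J)$$
is an integer function with sum zero.

We claim that for every $z:E(H_0)\to\{0,1\}$ there is $z':E(H_1)\to\{0,1\}$ with $\partial z'=\partial z+c$. By Hoffman's circulation theorem in its integral form \cite{Sch03}, it suffices that
$$\big|(\partial z+c-\tfrac12\partial{\bf 1}_1)(X)\big|\le\tfrac12e_{H_1}(X)\quad\text{for all }X.$$
The function on the left is the boundary of $z-\frac12{\bf 1}_0+\frac12J$, which is supported on $H_0$ and has absolute value at most $1$. So the left side is at most $e_{H_0}(X)$, and the claim follows.

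For $e\in E(H_1)$ choose $x(e)$ with $x(e),x(e)+d\in L(e)$. Given $\beta\in Z(H,\Gamma)$, take an $(L^+,\beta-\partial x-cd)$-flow of $H_0$. Write it as $f_0+zd$, where $f_0(e)\in L(e)$ and $z(e)\in\{0,1\}$, and take $z'$ as in the claim. Let $f=f_0$ on $H_0$ and $f=x+z'd$ on $H_1$. Then $f$ takes its values in the lists, and
$$\partial f=\partial f_0+\partial x+(\partial z+c)d=\beta.$$
\end{proof}

\subsection{Dominated pairs in graphs with many edges}

\begin{theorem}\label{MSS}{\em (\cite[Corollary 1.5]{MSS15})}
Let $u_1,\dots,u_m$ be vectors with $\sum_iu_iu_i^*=I$ and $\|u_i\|^2\le\varepsilon$. For every $t\ge1$ there is a partition of the indices into $t$ classes such that, for each class $S$,
$$\Big\|\sum_{i\in S}u_iu_i^*\Big\|\le(1/\sqrt t+\sqrt\varepsilon)^2.$$
\end{theorem}

\begin{lemma}\label{pair}
For an integer $j\ge60$, put $K(j)=\lceil600j\ln(200j)\rceil$. Every graph with $n\ge2$ vertices and at least $K(j)n$ edges has a subgraph $H$, on at least two vertices, with a dominated pair $(H_0,H_1)$ in which $H_0$ is $j$-edge-connected.
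\end{lemma}
\begin{proof}
Put $\varepsilon=1/(200j)$ and $K=K(j)$, so that $\varepsilon(K-1)>\ln(3K)$. We may assume that there are exactly $Kn$ edges. Then the number of maximal spanning forests is at most $\binom{Kn}{n}\le(3K)^n$.

By Kirchhoff's theorem, the effective resistance $R_e$ of an edge is the proportion of maximal spanning forests that contain it. Repeatedly delete an edge with $R_e>\varepsilon$ in the current graph. Deleting a bridge leaves the number of forests unchanged, and happens fewer than $n$ times. Every other deletion multiplies this number by less than $1-\varepsilon$. If all edges were deleted, we would have $1\le(3K)^n(1-\varepsilon)^{(K-1)n}<1$. So the process stops with a nontrivial component $H$ in which $R_e\le\varepsilon$ for all $e$. The resistances in any cut sum to at least $1$, so $H$ is $200j$-edge-connected.

Let $\Lambda$ be the Laplacian of $H$, acting on the vectors with sum zero. For $e=vw$ put $u_e=\Lambda^{-1/2}({\bf 1}_v-{\bf 1}_w)$. Then $\sum_eu_eu_e^*=I$ and $\|u_e\|^2=R_e$. Theorem \ref{MSS} splits $E(H)$ into four classes whose Laplacian quadratic forms are at most $(\frac12+\sqrt\varepsilon)^2<\frac4{15}$ times that of $H$. Evaluating at ${\bf 1}_X$, we see that each class contains at most $4/15$ of every cut, and therefore at least $1/5$ of it. Let $H_0$ consist of one class and $H_1$ of the other three.
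\end{proof}

\subsection{A local lemma for matroids}

In a random flow, the value on an edge is determined by the values on the other edges of any cut through it. So there is no sparse dependency graph in general, and we use a matroid instead.

\begin{definition}
Let $M$ be a matroid on $E$. Given events $B_e$ $(e\in E)$, put $B_A=\bigcap_{e\in A}B_e$. The events are {\bf independent over $M$} if $\Pr[B_e\cap B_A]=\Pr[B_e]\Pr[B_A]$ whenever $e\notin\cl(A)$. The matroid is {\bf $s$-sparse} if $\nu(A)\le|A|/s$ for all $A\subseteq E$.
\end{definition}

\begin{theorem}\label{LLL}
Let the events $B_e$ $(e\in E)$ all have probability $p$ and be independent over an $s$-sparse matroid $M$. Let $\pi$ be the probability that none of them occurs.
\begin{enumerate}
\item[(i)] If $s=3/2$ and $0<p\le7^{-7}$, then $\pi\ge(1-p^{1/4})^{|E|}$.
\item[(ii)] If $s\ge30$ and $p=1/3$, then $\pi>0$ and $\big|\ln\pi-|E|\ln\frac23\big|\le\frac{|E|}{13}\exp(-s/20)$.
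\end{enumerate}
\end{theorem}

We prove both parts together, with the following parameters.
$$\begin{array}{c|ccccc}
 &\sigma&\eta&b&\alpha&\kappa\\ \hline
\text{(i)}&1/8&1/9&7&\log_7(1/p)&1/4\\
\text{(ii)}&1/15&3/4&3&1&15^{-1/s}
\end{array}$$
Put $y=\kappa^\alpha$. In both cases
$$b\sigma=1-\eta-\eta\sigma,\qquad\alpha\ge1,\qquad b^\alpha=1/p,\qquad\kappa=\sigma^{1/s},\qquad y>p,$$
and
$$\lambda:=\frac{p}{(y-p)\eta\kappa}<\frac78 .$$
Indeed, in (i) we have $\lambda=36/((7/4)^\alpha-1)<36/49$. In (ii) we have $\kappa>0.9$ and $\lambda=4/(3\kappa(3\kappa-1))$.

For $S\subseteq E$, $e\in E\setminus S$ and $W\subseteq E\setminus(S+e)$, define
$$\mu_{S,e}(W)=\sum_{X\subseteq W}(-1)^{|W\setminus X|}\,[e\in\cl(S\cup X)],$$
where a bracket is $1$ if its statement holds and $0$ otherwise. By M\"obius inversion, for $A\subseteq E\setminus\{e\}$,
\begin{equation}\label{mob}
[e\in\cl(S\cup A)]=\sum_{W\subseteq A\setminus S}\mu_{S,e}(W).
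\end{equation}

\begin{lemma}\label{sign}
Suppose that $e\notin\cl(S)$ and $\mu_{S,e}(W)\ne0$. Then $W\neq\emptyset$, $e\in\cl(S\cup W)$, and $\mu_{S,e}(W)$ has sign $(-1)^{\nu_N(W)}$, where $N=M/S$.
\end{lemma}
\begin{proof}
If $e\notin\cl(S\cup W)$, all terms in the definition vanish. This gives the first two claims. Since $[e\in\cl(S\cup X)]=1+r_N(X)-r_N(X+e)$ and $W\ne\emptyset$,
$$\mu_{S,e}(W)=(-1)^{|W|}\sum_{Y\subseteq W+e}(-1)^{|Y|}r_N(Y).$$
The last sum multiplied by $(-1)^{r_N(W+e)}$ is the beta invariant of $N|(W+e)$, which is nonnegative by Crapo \cite{Cra67}. Finally, $r_N(W+e)=r_N(W)$.
\end{proof}

For a matroid $N$, let $g(N)$ be the expectation of $(-\sigma)^{\nu_N(A)}$, where $A$ contains each element independently with probability $\eta$. Put
$$h(S)=\sigma^{\nu(S)}g(M/S)\qquad(S\subseteq E).$$

\begin{lemma}\label{h}
The function $h$ is positive and nonincreasing, with $h(\emptyset)\le1$ and $h(E)=\sigma^{\nu(E)}$. Let $e\notin S$. If $e\in\cl(S)$, then $h(S+e)=h(S)/b$. Otherwise
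\begin{equation}\label{kraft}
h(S)-h(S+e)=(b+1)\sum_{W\subseteq E\setminus(S+e)}|\mu_{S,e}(W)|\,\eta^{|W|}\,h(S\cup W+e).
\end{equation}
\end{lemma}
\begin{proof}
If $e$ is a loop of $N$, then $g(N)=(1-\eta-\eta\sigma)g(N/e)=b\sigma g(N/e)$. Otherwise $g(N)=(1-\eta)g(N\backslash e)+\eta g(N/e)$. Hence $0<g\le1$ by induction. This gives everything except (\ref{kraft}) and monotonicity, and the latter follows from (\ref{kraft}) and $b>1$.

Let $e\notin\cl(S)$ and $N=M/S$, and let $A$ be a random subset of $E\setminus(S+e)$ of density $\eta$. Using (\ref{mob}) and then conditioning on $W\subseteq A$, we get
\begin{align*}
g(N\backslash e)-g(N/e)&=(1+\sigma)\,\mathbb E\big((-\sigma)^{\nu_N(A)}\,[e\in\cl(S\cup A)]\big)\\
&=(1+\sigma)\sum_W\mu_{S,e}(W)\,\eta^{|W|}(-\sigma)^{\nu_N(W)}g(N/W\backslash e).
\end{align*}
By Lemma \ref{sign}, every term is nonnegative, and $e$ is a loop of $N/W$ in each nonzero term. For such a term, $\sigma^{\nu(S)+\nu_N(W)}g(N/W\backslash e)=h(S\cup W+e)/\sigma$. Now multiply by $(1-\eta)\sigma^{\nu(S)}$. The left side becomes $h(S)-h(S+e)$, and $(1-\eta)(1+\sigma)/\sigma=b+1$.
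\end{proof}

A {\em state} is a pair $(U,D)$ of disjoint subsets of $E$. The events in $U$ are ignored, those in $D$ are demanded, and the rest are forbidden. Define a normalized probability and a potential by
\begin{align*}
P(U,D)&=p^{-|D|}\Pr\Big[B_D\cap\bigcap_{f\notin U\cup D}\overline{B_f}\Big],\\
\psi(U,D)&=\min\{\kappa^{-|S\setminus D|}h(S):\ D\subseteq S\subseteq E\setminus U\}.
\end{align*}
For $e\notin U\cup D$ we have
\begin{align}
P(U,D)&=P(U+e,D)-p\,P(U,D+e),\label{Prec}\\
\psi(U,D)&=\min\{\psi(U+e,D),\ \kappa^{-1}\psi(U,D+e)\}.\label{psirec}
\end{align}
Put
$$\rho(U,D,e)=\frac{\psi(U+e,D)}{\psi(U,D+e)}.$$
Since $h$ is nonincreasing, $\rho(U,D,e)\ge1$. By (\ref{psirec}),
\begin{equation}\label{good}
\rho(U,D,e)\le1/\kappa\quad\text{if some set attaining $\psi(U,D)$ avoids $e$.}
\end{equation}

The following comparison is the key step.

\begin{lemma}\label{compare}
Let $(U,D)$ be a state, let $e\notin U\cup D$, and put $\rho=\rho(U,D,e)$.
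\begin{enumerate}
\item[(a)] $P(U,D+e)\le\rho^\alpha P(U+e,D)$.
\item[(b)] If $\rho<b$ and $w=\ln(b/\rho)/\ln(1/\kappa)$, then
$$|P(U,D+e)-P(U+e,D)|\le\lambda^w(\rho^\alpha-1)P(U+e,D).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Put $F=E\setminus(U\cup D+e)$. We use induction on $|F|$. If $\rho\ge b$, then (a) follows from (\ref{Prec}), because $P(U,D)\ge0$ and $b^\alpha=1/p$. Assume that $\rho<b$. It suffices to prove (b), which implies (a). Let $S$ attain $\psi(U+e,D)$, and write $\mu=\mu_{S,e}$.

\medskip\noindent{\bf Step 1: a bound on the coefficients.}
For $W\subseteq F\setminus S$, the set $S\cup W+e$ is a candidate for $\psi(U,D+e)$. Hence
\begin{equation}\label{opt}
h(S\cup W+e)\ge\kappa^{|W|}h(S)/\rho.
\end{equation}
Taking $W=\emptyset$, we see from Lemma \ref{h} that $e\notin\cl(S)$. Substitute (\ref{opt}) on both sides of (\ref{kraft}) and discard the terms with $W\not\subseteq F$. This gives
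\begin{equation}\label{sum}
\sum_{W\subseteq F\setminus S}|\mu(W)|(\eta\kappa)^{|W|}\le\frac{\rho-1}{b+1}\le1-\frac1\rho.
\end{equation}
If $W\subseteq F\setminus S$ and $\mu(W)\ne0$, then $h(S\cup W+e)=h(S\cup W)/b\le h(S)/b$ by Lemmas \ref{sign} and \ref{h}. By (\ref{opt}), every such $W$ has $|W|\ge w$.

\medskip\noindent{\bf Step 2: an expansion.}
Put $z(A)=p^{-|A|}\Pr[B_A]$. For $W\subseteq F$, let
$$\Delta(W)=P(U,D\cup W+e)-P(U+e,D\cup W).$$
By inclusion-exclusion,
$$\Delta(W)=\sum_{W\subseteq A\subseteq F}(-p)^{|A\setminus W|}\big(z(D\cup A+e)-z(D\cup A)\big).$$
By independence over $M$, the term of $A$ vanishes unless $e\in\cl(D\cup A)$, and $\cl(D\cup A)\subseteq\cl(S\cup A)$. So we may multiply each term of $\Delta(\emptyset)$ by (\ref{mob}). Changing the order of summation gives
\begin{equation}\label{expand}
\Delta(\emptyset)=\sum_{W\subseteq F\setminus S}\mu(W)(-p)^{|W|}\Delta(W).
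\end{equation}

\noindent{\bf Step 3: a bound on the terms.}
Fix a nonempty $W\subseteq F\setminus S$. Part (a) says that moving an element from the demanded set to the ignored set does not decrease $Q=P\psi^\alpha$. We move first $e$ and then the elements of $W$. Each of these instances of (a) has $F\setminus W$ in place of $F$, so it holds by induction. Thus
$$Q(U,D\cup W+e)\le Q(U+e,D\cup W)\le Q(U\cup W+e,D).$$
Since $S$ avoids $W$, we have $\psi(U\cup W+e,D)=\psi(U+e,D)$. By monotonicity of $h$ and (\ref{psirec}),
$$\psi(U+e,D\cup W)\ge\psi(U,D\cup W+e)\ge\kappa^{|W|}\psi(U,D+e)=\kappa^{|W|}\psi(U+e,D)/\rho.$$
Therefore both nonnegative numbers in the difference $\Delta(W)$ are at most
$$\rho^\alpha y^{-|W|}P(U\cup W+e,D).$$

Next let $U+e\subseteq U'\subseteq U\cup W+e$ and $f\in W\setminus U'$. The set $S$ attains $\psi(U',D)$ and avoids $f$. By (\ref{good}) and induction, $P(U',D+f)\le y^{-1}P(U'+f,D)$. So (\ref{Prec}) gives
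$$P(U',D)\ge(1-p/y)P(U'+f,D).$$
Applying this once for each element of $W$, we conclude that
$$|\Delta(W)|\le\rho^\alpha(y-p)^{-|W|}P(U+e,D).$$

Insert this bound in (\ref{expand}). We have $\mu(\emptyset)=0$ and $p/(y-p)=\lambda\eta\kappa$. So Step 1 yields
$$|\Delta(\emptyset)|\le\rho^\alpha\lambda^w(1-1/\rho)P(U+e,D).$$
As $\alpha\ge1$, we have $\rho^\alpha(1-1/\rho)\le\rho^\alpha-1$. This proves (b).
\end{proof}

\noindent{\bf Proof of Theorem \ref{LLL}:}
The hypotheses are preserved when an element and its event are deleted. We use induction on $|E|$, the case $E=\emptyset$ being trivial. By sparsity,
$$\kappa^{-|E|}h(E)=\sigma^{\nu(E)-|E|/s}\ge1\ge h(\emptyset).$$
So $\psi(\emptyset,\emptyset)$ is attained by a set other than $E$. By (\ref{good}), some $e$ has $\rho=\rho(\emptyset,\emptyset,e)\le1/\kappa<b$. Let $\pi'=P(\{e\},\emptyset)$. This is the probability that no event other than $B_e$ occurs, and the induction hypothesis applies to it. By (\ref{Prec}), $\pi=\pi'-pP(\emptyset,\{e\})$.

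In case (i), Lemma \ref{compare}(a) gives $\pi\ge(1-p/y)\pi'$, and $p/y=(4/7)^\alpha\le7^{-\alpha/4}=p^{1/4}$.

In case (ii), we have $\rho-1\le1/9$ and $w\ge s\ln3/\ln15-1\ge0.4s-1$. So Lemma \ref{compare}(b) gives $P(\emptyset,\{e\})=(1+\theta)\pi'$ with
$$|\theta|\le\tfrac19\,(7/8)^{0.4s-1}\le\tfrac17\exp(-s/20).$$
Hence $\pi=\frac23(1-\theta/2)\pi'$, and $|\ln(1-\theta/2)|\le\frac1{13}\exp(-s/20)$. $\blacksquare$

\section{Proofs of the main results}

Call a connected graph $G$ {\em $s$-strong} if $c(G-A)-1\le|A|/s$ for all $A\subseteq E(G)$, where $c$ counts components. A $k$-edge-connected graph is $(k/2)$-strong. A graph with $s$ edge-disjoint spanning trees is $s$-strong.

\begin{lemma}\label{flows}
Let $G$ be an $s$-strong graph with $n$ vertices and $m$ edges, let $\beta\in Z(G,\Gamma)$, and suppose that $|L(e)|\ge(1-p)|\Gamma|$ for all $e$. Let $N_0$ be the number of $(L,\beta)$-flows.
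\begin{enumerate}
\item[(i)] If $s=3/2$ and $0<p\le7^{-7}$, then $N_0\ge(1-p^{1/4})^m|\Gamma|^{m-n+1}$.
\item[(ii)] If $s\ge30$ and $p=1/3$, then $N_0>0$. If moreover $\Gamma=\Z_3$ and all lists are $\{1,-1\}$, then
$$\Big|\ln N_0-\ln\frac{2^m}{3^{n-1}}\Big|\le\frac m{13}\exp(-s/20).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be the cographic matroid of $G$. Its nullity function is $\nu(A)=c(G-A)-1$, so $M$ is $s$-sparse. Choose $f$ uniformly among the $|\Gamma|^{m-n+1}$ maps with $\partial f=\beta$.

If $e\notin\cl(A)$, then $e$ lies on a cycle of $G-A$. Sending any element of $\Gamma$ around this cycle preserves the distribution of $f$, fixes $f|_A$ and translates $f(e)$. Hence $f(e)$ is uniform and independent of $f|_A$. As $G$ is bridgeless, each $f(e)$ is uniform.

Give each edge an independent biased coin, and let $B_e$ be the event that $f(e)\notin L(e)$ or the coin of $e$ shows heads. Choose the bias so that $\Pr[B_e]=p$. These events are independent over $M$. The probability that none occurs is at most $N_0/|\Gamma|^{m-n+1}$, with equality if all lists have size exactly $(1-p)|\Gamma|$. Now apply Theorem \ref{LLL}.
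\end{proof}

\noindent{\bf Proof of Theorem \ref{three}:} This is Lemma \ref{flows}(i). $\blacksquare$

\bigskip
\noindent{\bf Proof of Theorem \ref{main}:}
With $K$ as in Lemma \ref{pair}, put
$$\delta_i=\frac23\Big(\frac67\Big)^i,\qquad k_0=60,\qquad k_{i+1}=\Big\lceil\frac{4K(k_i)}{\delta_{i+1}}\Big\rceil.$$
We show by induction on $i$ that every $k_i$-edge-connected graph is $L$-connected whenever all lists are $\delta_i$-rich. For $i=0$ this is Lemma \ref{flows}(ii).

Let $G$ be $k_{i+1}$-edge-connected, with $n$ vertices and $\delta_{i+1}$-rich lists. We use a second induction on $n$, the case $n=1$ being trivial. Say that $d\in\Gamma$ {\em suits} an edge $e$ if
$$d\in L(e)-L(e)\qquad\text{and}\qquad|L(e)\cup(L(e)+d)|\ge\delta_i|\Gamma|.$$
By Lemma \ref{grow}, each edge is suited by at least $\delta_{i+1}|\Gamma|/2$ elements. Since $G$ has at least $k_{i+1}n/2$ edges, some $d$ suits at least $\delta_{i+1}k_{i+1}n/4\ge K(k_i)n$ of them.

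Apply Lemma \ref{pair} to these edges. We obtain a subgraph $H$, on at least two vertices, with a dominated pair $(H_0,H_1)$ in which $H_0$ is $k_i$-edge-connected. On $H_0$ put $L^+(e)=L(e)\cup(L(e)+d)$. These lists contain the original ones and have size at least $\delta_i|\Gamma|$, so they are $\delta_i$-rich.

By the induction on $i$, the graph $H_0$ is $L^+$-connected. By Lemma \ref{trade}, $H$ is $L$-connected. The graph $G/V(H)$ is a single vertex or is $k_{i+1}$-edge-connected, so it is $L$-connected by the induction on $n$. Lemma \ref{contract} now shows that $G$ is $L$-connected.

Finally, $k_{i+1}=O((7/6)^ik_i\ln k_i)$, and hence $\ln k_i=O((i+1)^2)$. Given $\delta$, let $i$ be least with $\delta_i\le\delta$ and put $k(\delta)=k_i$. Since $i=O(\ln(2/\delta))$, the stated bound follows. $\blacksquare$

\bigskip
It remains to take strong connectivity into account in the count. The first step of the next proof is the standard comparison of random orientations with percolation (see \cite{McD81}).

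\begin{lemma}\label{reach}
Let $H$ be a graph with $n$ vertices and $a\ge1$ edge-disjoint spanning trees, and let $v\in V(H)$. In a uniformly random orientation of $H$, all vertices are reachable from $v$ with probability at least $2^{-(n-1)2^{1-a}}$.
\end{lemma}
\begin{proof}
Explore from $v$, each time examining a new edge between the reached and the unreached vertices. Each examined edge points outward with probability $1/2$, independently of the past. So the probability in question is the probability that $H$ stays connected when each edge is kept independently with probability $1/2$.

Reveal the trees one at a time. If the edges kept so far leave $c$ components, the next tree has $c-1$ edges that join these components into a tree. So the expectation of $c-1$ is at least halved, and the new graph is connected with probability at least $2^{-(c-1)}$. After $a-1$ trees we have $\mathbb E(c-1)\le(n-1)2^{1-a}$. Use the last tree and Jensen's inequality.
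\end{proof}

\noindent{\bf Proof of Theorem \ref{count}:}
By the theorem of Nash-Williams and Tutte (see \cite{Sch03}), $G$ has $j=\lfloor k/2\rfloor$ edge-disjoint spanning trees. Put $a=\lfloor j/4\rfloor$ and $s=j-2a$. Then $a\ge k/8-1$ and $s\ge\max\{30,(k-1)/4\}$. Group the trees into subgraphs $G_1$, $G_2$, $G_3$ consisting of $a$, $a$ and $s$ trees. Let $m_3=s(n-1)$ be the number of edges of $G_3$.

Orient the edges outside $G_3$ in any way. The completions to a $\beta$-orientation of $G$ are the $\beta'$-orientations of $G_3$ for some $\beta'\in Z(G_3,\Z_3)$. These correspond to the $(L,\beta')$-flows with all lists equal to $\{1,-1\}$. By Lemma \ref{flows}(ii), their number is $2^{m_3}3^{1-n}\exp(\xi)$, where
$$|\xi|\le\frac{s(n-1)}{13}\exp(-s/20)\le n\exp(-s/50).$$
Summing over the $2^{m-m_3}$ choices gives $N\le2^m3^{1-n}\exp(n\exp(-s/50))$.

For the lower bound, fix a vertex $v$. Keep only those choices in which every vertex is reachable from $v$ in $G_1$ and can reach $v$ in $G_2$. All their completions are strongly-connected. By Lemma \ref{reach}, applied to $G_1$ and to the reverse of $G_2$, they form a proportion at least $\exp(-n2^{2-a})$ of all choices. Therefore
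$$\Big|\ln N-\ln\frac{2^m}{3^{n-1}}\Big|\le n\big(\exp(-s/50)+2^{2-a}\big)\le2n\exp(-k/200),$$
where the last inequality uses $k\ge120$. $\blacksquare$

{\small
\begin{thebibliography}{99}

\bibitem{AALO18}
V. L. Alev, N. Anari, L. C. Lau and S. Oveis Gharan, Graph clustering using effective resistance, in: {\it Proc. Innovations in Theoretical Computer Science}, 2018.

\bibitem{Cra67}
H. H. Crapo, A higher invariant for matroids, J. Combin. Theory 2 (1967) 406-417.

\bibitem{DLMS20}
M. DeVos, R. Langhede, B. Mohar and R. \v S\'amal, Many flows in the group connectivity setting, preprint, 2020.

\bibitem{DMS19}
Z. Dvo\v r\'ak, B. Mohar and R. \v S\'amal, Exponentially many nowhere-zero $\Z_3$-, $\Z_4$-, and $\Z_6$-flows, Combinatorica 39 (2019) 1237-1253.

\bibitem{EL75}
P. Erd\H os and L. Lov\'asz, Problems and results on $3$-chromatic hypergraphs and some related questions, in: {\it Infinite and Finite Sets}, North-Holland, 1975, pp. 609-627.

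\bibitem{EJLT18}
L. Esperet, R. de Joannis de Verclos, T.-N. Le and S. Thomass\'e, Additive bases and flows in graphs, SIAM J. Discrete Math. 32 (2018) 534-542.

\bibitem{God04}
L. A. Goddyn, Some open problems I like, online problem list, 2004.

\bibitem{HO14}
N. J. A. Harvey and N. Olver, Pipage rounding, pessimistic estimators and matrix concentration, in: {\it Proc. 25th ACM-SIAM Symposium on Discrete Algorithms}, 2014, pp. 926-945.

\bibitem{JLPT92}
F. Jaeger, N. Linial, C. Payan and M. Tarsi, Group connectivity of graphs: a nonhomogeneous analogue of nowhere-zero flow properties, J. Combin. Theory Ser. B 56 (1992) 165-182.

\bibitem{Jaf26}
A. Jafari, The modular Nash--Williams theorem, arXiv:2610.07034, 2026.

\bibitem{LLW19}
J. Li, X. Li and M. Wang, Complementary graphs with flows less than three, arXiv:1903.05809, 2019.

\bibitem{LTWZ18}
J. Li, C. Thomassen, Y. Wu and C.-Q. Zhang, The flow index and strongly connected orientations, European J. Combin. 70 (2018) 164-177.

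\bibitem{LTWZ13}
L. M. Lov\'asz, C. Thomassen, Y. Wu and C.-Q. Zhang, Nowhere-zero $3$-flows and modulo $k$-orientations, J. Combin. Theory Ser. B 103 (2013) 587-598.

\bibitem{MSS15}
A. W. Marcus, D. A. Spielman and N. Srivastava, Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem, Ann. of Math. 182 (2015) 327-350.

\bibitem{McD81}
C. McDiarmid, General percolation and random graphs, Adv. in Appl. Probab. 13 (1981) 40-60.

\bibitem{Sch03}
A. Schrijver, {\it Combinatorial Optimization: Polyhedra and Efficiency}, Springer, Berlin, 2003.

\bibitem{SS05}
A. D. Scott and A. D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma, J. Stat. Phys. 118 (2005) 1151-1261.

\bibitem{Thom12}
C. Thomassen, The weak $3$-flow conjecture and the weak circular flow conjecture, J. Combin. Theory Ser. B 102 (2012) 521-529.

\bibitem{Thom14}
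C. Thomassen, Group flow, complex flow, unit vector flow, and the $(2+\epsilon)$-flow conjecture, J. Combin. Theory Ser. B 108 (2014) 81-91.

\end{thebibliography}
}
\end{document}
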